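\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{spt}

\begin{document}
\title{A covering proof of the Cartan-type property when $p=1$ in metric spaces
\footnote{{\it Keywords\,}: metric measure space, fine topology, Cartan property,
Hausdorff content, strict subset}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work in a complete, doubling metric measure space with a $(1,1)$-Poincar\'e
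inequality, and give a short proof of Lahti's Cartan-type property for $1$-thin
sets. The proof rests on an elementary rule for merging coverings by balls at
different scales. It uses neither superminimizers nor $\BV$ functions. As an
application, we recover the existence of $1$-finely open strict subsets.
\end{abstract}

\section{Introduction}

In fine potential theory, Cartan properties convert the thinness of a set at a
point into the existence of a function that separates the set from the point.
In metric spaces with a doubling measure and a Poincar\'e inequality, such
results and their consequences for $1<p<\infty$ are due to Bj\"orn, Bj\"orn, and
Latvala \cite{BBL-WC,BBL-SS,BBL-CCK}. For $p=1$, Lahti \cite{L-WC} proved a weak
Cartan property, in which the separation is achieved by two $\BV$
superminimizers. He then deduced the following version involving one
Newton-Sobolev function; the definitions and the standing assumptions are given
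in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 3.11]{L-NC}}]\label{thm:main}
Suppose that $A\subset X$ is $1$-thin at a point $x\in X\setminus A$. Then there
are $R>0$, open sets $G\subset V\subset X$, and $\eta\in N_0^{1,1}(V)$ such that
$A\cap B(x,R)\subset G$, the set $V$ is $1$-thin at $x$, $0\le \eta\le 1$ on $X$,
$\eta=1$ on $G$, and
\begin{equation}\label{eq:main}
\lim_{r\to 0}\frac{r}{\mu(B(x,r))}\Vert\eta\Vert_{N^{1,1}(B(x,r))}=0.
\end{equation}
\end{theorem}

The difficulty lies in summing over scales. Thinness provides a test function
for each ball $B(x,2^{-j})$, with energy $o(2^j\mu(B(x,2^{-j})))$, but these
bounds need not be summable. For example, on $\R^2$ with $d\mu=|z|^{-1}dz$ the
ratio $\mu(B(0,r))/r$ is constant, so the bounds only say that the energies tend
to zero. In \cite{L-NC} the summation is carried out with the help of the weak
Cartan property, the lower semicontinuity of superminimizers, and several
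estimates extracted from the proof in \cite{L-WC}. These depend on the obstacle
problem and the weak Harnack inequality for $\BV$ functions. The same theory
underlies the recent strong Cartan property of Bonicatto, Lahti, and Pasqualetto
\cite[Section 8]{BLP}, and a nonlocal counterpart is developed in \cite{LLN}.

In Section \ref{sec:cartan} we prove Theorem \ref{thm:main} without this theory.
We cover $A$ by balls at each dyadic scale. Moving toward $x$, we then
\emph{keep the current covering until one that costs at most half as much becomes
available}. The costs of the coverings that get used form a geometrically
decreasing sequence. The doubling property alone shows that each ball we keep is
small compared with its distance from $x$. This is Proposition
\ref{prop:covering}, and the theorem follows from it at once. Our argument does
not produce superminimizers, so it does not reprove the Cartan properties of
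\cite{L-WC,BLP}.

The other ingredients are known. The coverings at a single scale come from
Gustin's boxing argument \cite{Gus}, which was brought to metric spaces in
\cite{KKST}; see also \cite{HaKi}. We include a full proof of the version that we
need. Building $G$, $V$, and $\eta$ from dilates of covering balls is Lahti's idea
\cite{L-NC}. Stopping when a quantity has halved is a familiar device in
analysis; our contribution is the observation that it can replace the weak
Cartan property. In Section \ref{sec:strict} we show how the existence of
$1$-strict subsets follows.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and list the standard facts that will be used. The
monograph \cite{BB} is a reference for all of them.

We assume that $(X,d)$ is a complete metric space with at least two points, and
that $\mu$ is a Borel regular outer measure on $X$ satisfying
\[
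0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. Closed bounded sets are then compact. Each ball $B$
comes with a center $y_B$ and a radius $r_B$, and we write $aB:=B(y_B,ar_B)$ and
\[
h(B):=\frac{\mu(B)}{r_B}.
\]
Countable families are allowed to be finite or empty. For $E\subset X$ and $r>0$,
the restricted Hausdorff content of codimension one is
\[
\mathcal H_r(E):=\inf\sum_{B\in\mathcal F}h(B),
\]
with the infimum over countable families $\mathcal F$ of balls that cover $E$ and
have radii at most $r$.

A Borel function $g\ge 0$ is an upper gradient of $u$ if
$|u(y)-u(z)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$
with end points $y,z$. For an open set $\Omega\subset X$, the Newton-Sobolev space
$N^{1,1}(\Omega)$ consists of the everywhere defined functions $u$ for which
\[
\Vert u\Vert_{N^{1,1}(\Omega)}:=\Vert u\Vert_{L^1(\Omega)}
+\inf_g\Vert g\Vert_{L^1(\Omega)}<\infty,
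\]
where $g$ ranges over the upper gradients of $u$ in $\Omega$. The infimum equals
$\Vert g_u\Vert_{L^1(\Omega)}$, where $g_u$ is the minimal $1$-weak upper gradient
of $u$. This function is local: $g_u=g_v$ a.e.\ on $\{u=v\}$, see
\cite[Corollary 2.21]{BB}. We regard $N_0^{1,1}(D)$ as the class of functions in
$N^{1,1}(X)$ that vanish outside $D$. The capacities are
\begin{align*}
\capa_1(E)&:=\inf\{\Vert u\Vert_{N^{1,1}(X)}:\,u\in N^{1,1}(X),\ u\ge 1\text{ on }E\},\\
\rcapa_1(E,D)&:=\inf\Big\{\int_X g_u\,d\mu:\,u\in N_0^{1,1}(D),\ u\ge 1\text{ on }E\Big\},
\end{align*}
and truncation allows us to require $0\le u\le 1$ in both.

We also assume that $X$ supports a $(1,1)$-Poincar\'e inequality with constants
$C_P>0$ and $\lambda\ge 1$. We use it in the form
\begin{equation}\label{eq:poincare}
\int_B|u-u_B|\,d\mu\le C_P\,r_B\int_{\lambda B}g_u\,d\mu
\end{equation}
for all balls $B$ and all $u\in N^{1,1}(X)$, where $u_B$ is the mean of $u$ over
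$B$. The letter $C$ stands for constants that depend only on $C_d$, $C_P$, and
$\lambda$. If $0<r<\frac18\diam X$, then by \cite[Theorem 5.51]{BB} we have the
Sobolev inequality
\begin{equation}\label{eq:sobolev}
\int_X|u|\,d\mu\le Cr\int_X g_u\,d\mu\quad\text{for all }u\in N_0^{1,1}(B(x,2r)).
\end{equation}
Moreover, $\rcapa_1$ is an outer capacity \cite[Theorem 6.19(vii)]{BB}: for
$E\subset B(x,r)$,
\begin{equation}\label{eq:outer}
\rcapa_1(E,B(x,2r))=\inf_{\substack{O\text{ open}\\ E\subset O\subset B(x,2r)}}
\rcapa_1(O,B(x,2r)).
\end{equation}

Given a countable family $\mathcal F$ of balls and $a\ge 1$, define
\[
\varphi_{a,\mathcal F}:=\sup_{B\in\mathcal F}\,
\min\Big\{1,\Big(a+1-\frac{d(\cdot,y_B)}{r_B}\Big)_+\Big\},
\]
with $\sup\emptyset:=0$. This function takes values in $[0,1]$, equals $1$ on
$\bigcup_{B\in\mathcal F}aB$, and vanishes outside
$\bigcup_{B\in\mathcal F}(a+1)B$. The term indexed by $B$ is $1/r_B$-Lipschitz and
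vanishes outside $(a+1)B$, so it has the upper gradient $\chi_{(a+1)B}/r_B$. An
increment of the supremum is at most the sum of the absolute increments of the
terms. Hence
\begin{equation}\label{eq:cutoff}
\sum_{B\in\mathcal F}\frac{\chi_{(a+1)B}}{r_B}\quad
\text{is an upper gradient of }\varphi_{a,\mathcal F}.
\end{equation}
If all the radii are at most $1$, this sum is also a pointwise majorant of
$\varphi_{a,\mathcal F}$.

\begin{definition}
A set $A\subset X$ is \emph{$1$-thin} at $x\in X$ if
\[
\lim_{r\to 0}\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{h(B(x,r))}=0.
\]
A set is \emph{$1$-finely open} if its complement is $1$-thin at each point of the
set.
\end{definition}

\section{The Cartan-type property}\label{sec:cartan}

This section contains the proof of Theorem \ref{thm:main}. We begin with the
estimate at a single scale. The proof is the boxing argument of \cite{Gus,KKST},
with the differentiation of a monotone function in place of the coarea formula.

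\begin{lemma}\label{lem:content}
If $x\in X$, $0<r<\frac18\diam X$, and $E\subset B(x,r)$, then
\[
\mathcal H_r(E)\le C\rcapa_1(E,B(x,2r)).
\]
\end{lemma}

\begin{proof}
Let $u\in N_0^{1,1}(B(x,2r))$ satisfy $0\le u\le 1$ on $X$ and $u=1$ on an open
set containing $E$. Put $I:=\int_X g_u\,d\mu$. By \eqref{eq:outer} it is enough to
show that $\mathcal H_r(E)\le CI$.

The function $F(t):=\int_{\{u\le t\}}g_u\,d\mu$ is nondecreasing with values in
$[0,I]$, so there is $t\in(\frac12,1)$ with $F'(t)\le 2I$. Let $S:=\{u>t\}$ and
$u_n:=\min\{1,n(u-t)_+\}$. Then $u_n\to\chi_S$ pointwise, and by locality
\begin{equation}\label{eq:level}
\int_X g_{u_n}\,d\mu\le n\big(F(t+1/n)-F(t)\big)\to F'(t)\le 2I.
\end{equation}
For a ball $B$, write $\theta(B):=\mu(B\cap S)/\mu(B)$. Applying
\eqref{eq:poincare} to $u_n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:isop}
2\theta(B)(1-\theta(B))\,h(B)\le C_P\liminf_{n\to\infty}\int_{\lambda B}g_{u_n}\,d\mu.
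\end{equation}

Let $\rho:=r/(5\lambda)$. If $\theta(B(y,\rho))>\frac12$ for some $y\in E$, then by
doubling and \eqref{eq:sobolev},
\[
\mu(B(x,r))\le C\mu(B(y,\rho))\le C\mu(S)\le C\int_X u\,d\mu\le CrI,
\]
and so $\mathcal H_r(E)\le h(B(x,r))\le CI$.

Otherwise, for each $y\in E$ let $B_y:=B(y,2^{-k}\rho)$, where $k\ge 0$ is the
largest integer for which $\theta(B(y,2^{-k}\rho))\le\frac12$. There is a largest
one because $S$ contains a neighborhood of $y$. Since
$\theta(\frac12B_y)>\frac12$, we have $1/(2C_d)\le\theta(B_y)\le\frac12$. By the
$5$-covering lemma \cite[Lemma 1.7]{BB}, there is a countable set $Y\subset E$
such that the balls $\lambda B_y$, $y\in Y$, are disjoint and the balls
$5\lambda B_y$, $y\in Y$, cover $E$. The latter have radii at most $r$. Thus
\eqref{eq:isop}, Fatou's lemma, and \eqref{eq:level} yield
\[
\mathcal H_r(E)\le C\sum_{y\in Y}h(B_y)
\le C\sum_{y\in Y}\liminf_{n\to\infty}\int_{\lambda B_y}g_{u_n}\,d\mu\le CI.
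\qedhere
\]
\end{proof}

Next we merge the coverings obtained at different scales.

\begin{proposition}\label{prop:covering}
Suppose that $A\subset X$ is $1$-thin at $x\in X\setminus A$. Then there are
$R\in(0,1]$ and a countable family $\mathcal B$ of balls with radii at most $R$
such that
\begin{enumerate}[{\rm (i)}]
\item $\mathcal B$ covers $A\cap B(x,R)$, and $\sum_{B\in\mathcal B}h(B)<\infty$;
\item the sum $\sigma(r):=\sum_{B\in\mathcal B,\,B\subset B(x,r)}h(B)$ satisfies
$\sigma(r)/h(B(x,r))\to 0$ as $r\to 0$;
\item $x\notin 7B$ for every $B\in\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a(r):=\mathcal H_r(A\cap B(x,r))+\mu(B(x,r))$. By Lemma \ref{lem:content} and
thinness, $a(r)/h(B(x,r))\to 0$ as $r\to 0$. Choose $R\in(0,1]$ so small that
\begin{equation}\label{eq:choice of R}
2C_d^5\,a(r)<h(B(x,r))\quad\text{for all }0<r\le R.
\end{equation}
For $j=0,1,\ldots$, let $R_j:=2^{-j}R$, $B_j:=B(x,R_j)$, and $a_j:=a(R_j)$. Since
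$a_j>\mathcal H_{R_j}(A\cap B_j)$, we can cover $A\cap B_j$ by a countable family
$\mathcal C_j$ of balls with radii at most $R_j$ and
$\sum_{B\in\mathcal C_j}h(B)\le a_j$.

Set $j_0:=0$, and let $j_{k+1}$ be the first index $j>j_k$ with
$a_j\le a_{j_k}/2$. If there is no such index, set $j_{k+1}:=\infty$ and
$B_\infty:=\emptyset$, and stop. Below, $k$ and $l$ range over the indices for
which $j_k$ and $j_l$ are finite. By construction,
\begin{equation}\label{eq:halving}
\sum_{l\ge k}a_{j_l}\le 2a_{j_k}\qquad\text{and}\qquad
a_{j_k}\le 2a_j\ \text{ for }j_k\le j<j_{k+1}.
\end{equation}
Define
\[
\mathcal B_k:=\{B\in\mathcal C_{j_k}:\,B\not\subset B_{j_{k+1}}\}
\qquad\text{and}\qquad\mathcal B:=\bigcup_k\mathcal B_k.
\]

(i) The family $\mathcal B_k$ covers $A\cap B_{j_k}\setminus B_{j_{k+1}}$. Since
$x\notin A$, it follows that $\mathcal B$ covers $A\cap B_0$. By
\eqref{eq:halving}, $\sum_{B\in\mathcal B}h(B)\le 2a_0$.

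(ii) Let $R_{j+1}<r\le R_j$, and take $k$ with $j_k\le j<j_{k+1}$. If $l<k$, then
$B(x,r)\subset B_{j_{l+1}}$, so no ball of $\mathcal B_l$ is contained in
$B(x,r)$. Hence $\sigma(r)\le\sum_{l\ge k}a_{j_l}\le 4a_j$ by \eqref{eq:halving}.
As $h(B_j)\le C_d\,h(B(x,r))$, we get
\[
\frac{\sigma(r)}{h(B(x,r))}\le 4C_d\frac{a_j}{h(B_j)}\to 0\quad\text{as }r\to 0.
\]

(iii) Suppose that $B=B(y,s)\in\mathcal B_k$ and $d(x,y)<7s$. Since
$0<s\le R_{j_k}$, there is a largest $j$ with $j_k\le j<j_{k+1}$ and $R_j\ge s$.
Either $R_{j+1}<s$ or $j+1=j_{k+1}$. In the second case $R_{j+1}<8s$, because $B$
is contained in $B(x,8s)$ but not in $B_{j_{k+1}}$. In both cases
$s\le R_j<16s$, and so $B_j\subset 32B$. Now \eqref{eq:halving} gives
\[
h(B_j)\le\frac{\mu(32B)}{s}\le C_d^5\,h(B)\le C_d^5\,a_{j_k}\le 2C_d^5\,a_j,
\]
which contradicts \eqref{eq:choice of R}.
\end{proof}

It remains to place cutoff functions on these balls.

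\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$ and $\mathcal B$ from Proposition \ref{prop:covering}, and let
\[
G:=\bigcup_{B\in\mathcal B}B,\qquad V:=\bigcup_{B\in\mathcal B}2B,\qquad
\eta:=\varphi_{1,\mathcal B}.
\]
The sets $G\subset V$ are open and $A\cap B(x,R)\subset G$. Also $0\le\eta\le 1$,
with $\eta=1$ on $G$ and $\eta=0$ outside $V$. By \eqref{eq:cutoff} and (i),
$\Vert\eta\Vert_{N^{1,1}(X)}\le 2C_d\sum_{B\in\mathcal B}h(B)<\infty$, so
$\eta\in N_0^{1,1}(V)$.

For $r>0$, let $\mathcal F_r$ consist of those $B\in\mathcal B$ for which $2B$
meets $B(x,r)$. For such a ball, (iii) gives $7r_B\le d(x,y_B)<r+2r_B$. Thus
$5r_B<r$, and
\[
3B\subset B(x,r+5r_B)\subset B(x,2r).
\]
In particular, $\sum_{B\in\mathcal F_r}h(B)\le\sigma(2r)$. Integrating the sum in
\eqref{eq:cutoff} over $B(x,r)$, we obtain
\[
\Vert\eta\Vert_{N^{1,1}(B(x,r))}\le 2\sum_{B\in\mathcal F_r}\frac{\mu(2B)}{r_B}
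\le 2C_d\,\sigma(2r).
\]
The function $\varphi_{2,\mathcal F_r}$ equals $1$ on $V\cap B(x,r)$ and vanishes
outside $B(x,2r)$, so \eqref{eq:cutoff} also gives
\[
\rcapa_1(V\cap B(x,r),B(x,2r))\le\sum_{B\in\mathcal F_r}\frac{\mu(3B)}{r_B}
\le C_d^2\,\sigma(2r).
\]
By (ii) and doubling, $\sigma(2r)/h(B(x,r))\to 0$ as $r\to 0$. The first estimate
therefore proves \eqref{eq:main}, and the second shows that $V$ is $1$-thin at $x$.
\end{proof}

This last proof used nothing about $A$ except the conclusion of Proposition
\ref{prop:covering}. Since $A\cap B(x,R)\subset V$, the existence of such a
covering in fact characterizes $1$-thinness at points outside $A$. Note also that
$x\notin V$, by (iii).

\section{$1$-strict subsets}\label{sec:strict}

A set $W$ is called a \emph{$1$-strict subset} of $U$ if some $w\in N_0^{1,1}(U)$
equals $1$ on $W$. The applications in \cite{L-NC} to strict quasicoverings and
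fine Newton-Sobolev spaces use Theorem \ref{thm:main} through the following
result. We include its deduction, which is essentially that of \cite{L-NC}. It
requires one further fact \cite[Corollary 3.5]{L-Fed}: if $E\subset X$ and $b_1E$
is the set of points at which $E$ is not $1$-thin, then
$X\setminus(E\cup b_1E)$ is $1$-finely open.

\begin{theorem}[{\cite[Theorem 4.3]{L-NC}}]
Suppose that $U\subset X$ is $1$-finely open and $x\in U$. Then there are a
$1$-finely open set $W$ with $x\in W\subset U$ and a function $w\in N_0^{1,1}(U)$
such that $0\le w\le 1$ on $X$, $w=1$ on $W$, and $\supp w$ is a compact subset
of $U$. If $\capa_1(\{x\})=0$, then $\Vert w\Vert_{N^{1,1}(X)}$ can be taken as
small as we please.
\end{theorem}

\begin{proof}
Let $R,G,V,\eta$ be as constructed above for $A:=X\setminus U$. For $0<r<R$, put
\[
\psi:=\min\{1,(2-2d(\cdot,x)/r)_+\},\qquad w:=(\psi-\eta)_+,
\]
and $W:=B(x,r/2)\setminus(V\cup b_1V)$. Then $W$ is $1$-finely open and contains
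$x$, and $w=1$ on $W$. The support of $w$ lies in the compact set
$\{d(\cdot,x)\le r\}\setminus G$, which is contained in $U$. In particular,
$W\subset U$. Since $g_w\le(2/r+g_\eta)\chi_{B(x,r)}$ a.e., we have
$w\in N_0^{1,1}(U)$, and \eqref{eq:main} shows that for all small $r$,
\[
\Vert w\Vert_{N^{1,1}(X)}\le(r+2)\,h(B(x,r))+\Vert\eta\Vert_{N^{1,1}(B(x,r))}
\le 4h(B(x,r)).
\]

Now suppose that $\capa_1(\{x\})=0$. Multiplying test functions by a Lipschitz
cutoff gives $\rcapa_1(\{x\},B(x,2r))=0$, so $\mathcal H_r(\{x\})=0$ for small $r$
by Lemma \ref{lem:content}. Hence $x$ lies in balls $B(y,s)$ with both $s$ and
$h(B(y,s))$ arbitrarily small. For these, $h(B(x,s))\le C_d\,h(B(y,s))$. Thus
$\liminf_{r\to 0}h(B(x,r))=0$, and the last claim follows.
\end{proof}

\end{document}
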